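\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\bF}{\mathbf F}
\newcommand{\thin}{\mathrm{thin}}
\newcommand{\wide}{\mathrm{wide}}

\title[Prescribing the essential trees]{Prescribing the Essential Kurepa Trees\\ and the Essential Jech--Kunen Trees}
\author{Claude}
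\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Kurepa tree is essential if none of its subtrees is a Jech--Kunen tree, and a Jech--Kunen tree is essential if none of its subtrees is a Kurepa tree. Jin and Shelah showed that, under $\CH$ and $2^{\omega_1}>\omega_2$, either sort of essential tree can exist without the other. Let the spectrum of a tree be the set of the numbers of branches of its Kurepa subtrees. We characterize, under $\CH$, the possible simultaneous values of (1) the family of spectra of Kurepa trees, (2) the set of numbers of branches of weak Kurepa trees, (3) the set of numbers of branches of weak Kurepa trees without Kurepa subtrees, and (4) $2^{\omega_1}$. A short list of conditions holds in every model of $\CH$, and any data satisfying them can be forced. An inaccessible cardinal is needed exactly when no Kurepa tree is to have precisely $\omega_2$ branches.
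\end{abstract}

\maketitle

\section{Introduction}

A \emph{tree} will be a nonempty subset of $\omega_1^{<\omega_1}$ closed under initial segments, and a \emph{subtree} of $T$ is a subset of $T$ which is itself a tree. The $\alpha$-th level of $T$ consists of its nodes of length $\alpha$. A \emph{branch} of $T$ is a function on $\omega_1$ whose proper initial segments all lie in $T$, and $[T]$ is the set of branches. We call $T$ \emph{thin} if its levels are countable. We work with models of $\CH$, so that a tree has at most $\omega_1$ nodes.

A tree with more than $\omega_1$ branches is a \emph{weak Kurepa tree}. It is a \emph{Kurepa tree} if it is thin, and a \emph{Jech--Kunen tree} if it has fewer than $2^{\omega_1}$ branches. A Kurepa tree with $2^{\omega_1}$ branches is \emph{thick}. An \emph{essential Kurepa tree} is a Kurepa tree without Jech--Kunen subtrees. We call a weak Kurepa tree without Kurepa subtrees \emph{Kurepa-free}, and an \emph{essential Jech--Kunen tree} is a Kurepa-free Jech--Kunen tree.

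Jech [Je] forced a Kurepa tree with a prescribed number of branches. From an inaccessible cardinal, Silver [S] obtained a model without Kurepa trees, and Kunen a model of $\CH+2^{\omega_1}>\omega_2$ without Jech--Kunen trees (see [Ju]). Jin and Shelah [JS1], [JS2] used an inaccessible to show that each of the two sorts of trees can exist in the absence of the other. For essential trees no large cardinal is required. Jin found a model with neither sort of essential tree [Ji1] and a model with both [Ji2]. The main theorems of [JS3] supply the two remaining cases. All four models satisfy $\CH+2^{\omega_1}>\omega_2$ and contain a thick Kurepa tree.

Later work has concentrated on the \emph{Kurepa spectrum}, the set of the numbers of branches of Kurepa trees. After partial results in [JS1] and [P], Po\'or and Shelah [PS] characterized its possible values. They also observed that, under further hypotheses, the Jech--Kunen trees in their model have the same numbers of branches as the Kurepa trees, apart from $2^{\omega_1}$. Lambie-Hanson and Stejskalov\'a [LS] studied the subtrees of weak Kurepa trees in models without Kurepa trees.

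For which cardinals can there be essential trees, and which numbers of branches can occur among the subtrees of a Kurepa tree? To make the question precise, define the \emph{spectrum} of a tree $T$ by
\[\spec(T)=\{|[U]|:U\text{ is a Kurepa subtree of }T\},\]
and put
\begin{align*}
\bK&=\{\spec(T):T\text{ is a Kurepa tree}\},\\
\bW&=\{|[T]|:T\text{ is a weak Kurepa tree}\},\\
\bF&=\{|[T]|:T\text{ is Kurepa-free}\}.
\end{align*}
An essential Kurepa tree exists iff $\{2^{\omega_1}\}\in\bK$. The numbers of branches of the essential Jech--Kunen trees form the set $\bF\setminus\{2^{\omega_1}\}$. The Kurepa spectrum is $\bigcup\bK$.

For a set $X$ of cardinals, let $\cl(X)$ be the set of suprema of the nonempty subsets of $X$ of size at most $\omega_1$. For a family $\KK$ of such sets, let
\[\langle\KK\rangle=\{\cl(\textstyle\bigcup\mathcal X):\emptyset\ne\mathcal X\subseteq\KK,\ |\mathcal X|\le\omega_1\}.\]
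We call $(\lambda,\KK,W,F)$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\lambda^{\omega_1}=\lambda$; $F\subseteq W$ are sets of cardinals in $[\omega_2,\lambda]$; $\lambda\in W$; and $\KK$ is a family of at most $\lambda$ subsets of $W$.
\item[(A2)] Every $X\in\KK$ has a largest element and satisfies $\cl(X)=X$.
\item[(A3)] If $\mu\in X\in\KK$, then some $Y\in\KK$ has $Y\subseteq X$ and $\max Y=\mu$.
\item[(A4)] Each of $W$ and $F$ is closed under $\cl$ and under countable cardinal products (with repeated factors allowed).
\item[(A5)] If $\mu\in W\setminus F$, then some $Y\in\KK$ has $\max Y\le\mu$.
\end{enumerate}

In \S2 we show that $\CH$ implies that $(2^{\omega_1},\bK,\bW,\bF)$ is admissible and that $\langle\bK\rangle=\bK$. Our main result, Theorem~\ref{main} in \S6, is the converse: \emph{over a model of $\CH+2^{\omega_1}=\omega_2$, any admissible quadruple can be realized, in the sense that a cofinality preserving extension satisfies}
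\[\CH,\qquad 2^{\omega_1}=\lambda,\qquad \bK=\langle\KK\rangle,\qquad \bW=W,\qquad \bF=F.\]
If $\{\omega_2\}\notin\KK$, the ground model is to be obtained by collapsing an inaccessible, and in that case the inaccessible is necessary. The ground models are described in \S3 and the forcing in \S4, and \S5 analyzes the branches of trees in the extension. In \S7 we derive strengthenings of the theorems of [JS3] and [PS]. We also classify there the possible sets of pairs $(|[T]|,\spec(T))$ when $2^{\omega_1}<\omega_\omega$.

The proof builds on several earlier ideas. Our thin generic trees come from Jech's forcing, and our wide ones are a variant of the trees added by the poset $\mathbb J_{S,\kappa}$ of [JS3]. Counting branches by exchanging generic coordinates is Kunen's argument [JS3, Lemma 1]. Lemma~\ref{prepared} is an analogue of [JS3, Lemma 3] and borrows from it the idea of forcing with Cohen names. That a branch of a thin tree depends on only finitely many generic branches is the key lemma of [PS], proved there for products of Jech's posets. What we add is a nested system of generic subtrees, which controls the subtrees of all Kurepa trees, and a theorem on least supports for trees with uncountable levels.

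Our forcing notation follows [K], and stronger conditions are smaller. When a tree is used as a poset, longer nodes are stronger, and we identify a generic filter with its union. We write $\CC$ for the poset $2^{<\omega_1}$, which adds one Cohen subset of $\omega_1$.

\section{What Every Model of CH Must Satisfy}

The restrictions come from unions, sums and products of trees. Only unions need some care, since a union of $\omega_1$ trees may have branches which belong to none of them. This cannot happen for a countable union.

\begin{lemma}\label{closed}
If $T$ is thin, then $\cl(\spec(T))=\spec(T)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a limit of members of $\spec(T)$, with $\cf\kappa\le\omega_1$. If $\cf\kappa=\omega$, a countable union of subtrees has exactly $\kappa$ branches. So let $\langle\kappa_i:i<\omega_1\rangle$ be increasing and cofinal in $\kappa$.

Call $t\in T$ \emph{good} if for every $i$ there is a subtree $U$ of $T$ with $\kappa_i\le|[U]|<\kappa$, all of whose nodes are comparable with $t$. The good nodes form a subtree. It meets every level of $T$, because the levels are countable and $\cf\kappa=\omega_1$. Choose a good node $t_i$ of length $i$ for each $i<\omega_1$, and choose these along one branch if the tree of good nodes has a branch. Then the tree $S$ of initial segments of the $t_i$ has at most one branch. Let $U_i$ witness the goodness of $t_i$ for the index $i$, and let $U=\bigcup_iU_i$.

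Suppose $y\in[U]$ and $y\res\beta\notin S$. For $i,\gamma\ge\beta$ the node $y\res\gamma$ is incomparable with $t_i$, so it is not in $U_i$. Hence $y$ is a branch of the countable union $\bigcup_{i<\beta}U_i$, and therefore of a single $U_i$. It follows that $|[U]|=\kappa$.
\end{proof}

\begin{theorem}\label{necessary}
Assume $\CH$. Then $(2^{\omega_1},\bK,\bW,\bF)$ is admissible and $\langle\bK\rangle=\bK$.
\end{theorem}

\begin{proof}
There are only $2^{\omega_1}$ trees, and $2^{<\omega_1}$ has $2^{\omega_1}$ branches. This gives (A1). Lemma~\ref{closed} gives (A2). For (A3) and (A5), take for $Y$ the spectrum of a suitable Kurepa subtree.

The \emph{sum} of trees $T^i$, $i<\omega_1$, consists of the nodes $0^\alpha$ for $\alpha<\omega_1$ and the nodes $0^i{}^\frown\langle1\rangle^\frown t$ for $t\in T^i$. Apart from the constant branch, the branches of a subtree of the sum are the branches of its pieces in the summands. Hence $\bW$ and $\bF$ are closed under $\cl$. If all $T^i$ are Kurepa trees, then so is their sum, and its spectrum lies between $\bigcup_i\spec(T^i)$ and $\cl(\bigcup_i\spec(T^i))$. By Lemma~\ref{closed} it is the latter set. Thus $\langle\bK\rangle=\bK$.

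The \emph{product} of trees $T^n$, $n<\omega$, consists of the sequences $\langle t_n:n<\omega\rangle$ of nodes $t_n\in T^n$ of a common length. By $\CH$ it is isomorphic to a tree in our sense, and it has $\prod_n|[T^n]|$ branches. The projections of a thin subtree are thin. So if all $T^n$ are Kurepa-free, a thin subtree of the product has at most $\omega_1^\omega=\omega_1$ branches. This completes the proof of (A4).
\end{proof}

\section{Two Ground Models}

Every tree in our final model will lie in an extension of the ground model by $\CC$. We therefore need ground models whose $\CC$-extensions contain no unwanted trees. We begin with a standard criterion.

Say that $T$ \emph{contains a copy of $2^{<\omega_1}$} if some map $e:2^{<\omega_1}\to T$ preserves proper extension and incomparability. Otherwise call $T$ \emph{sparse}. A copy remains a copy in any extension without new countable sequences.

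\begin{lemma}\label{copy}
Assume $\CH$, and let $T$ be a tree.
\begin{enumerate}
\item Let $R$ be a nonempty countably closed preorder, and let each $r\in R$ be assigned a chain $c(r)\subseteq T$ so that $r'\le r$ implies $c(r')\supseteq c(r)$. Suppose every $r$ has extensions $r^0,r^1$ such that some node of $c(r^0)$ is incomparable with some node of $c(r^1)$. Then $T$ is not sparse. In particular, countably closed forcing adds no branch to a sparse tree.
\item If $T$ is not sparse, then it is not thin, it has $2^{\omega_1}$ branches, and $|[K]|\in\spec(T)$ for every Kurepa tree $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $r_\sigma$ for $\sigma\in2^{<\omega_1}$ by recursion. At limits take lower bounds. At successors take $r_{\sigma0},r_{\sigma1}\le r_\sigma$ with incomparable nodes $e(\sigma0)\in c(r_{\sigma0})$ and $e(\sigma1)\in c(r_{\sigma1})$. Any node chosen earlier along $\sigma$ is comparable with both of these, so it is a proper initial segment of both. Putting $e(\emptyset)=\emptyset$ and taking unions at limits, we obtain a copy. For the last statement, let $c(r)$ be the set of nodes that $r$ forces into a new branch.

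(2) Let $e$ be a copy. Each $z\in2^{\omega_1}$ gives a branch $\bigcup_\alpha e(z\res\alpha)$, and different $z$ give different branches. Among these, $2^\omega$ branches differ below the supremum of the lengths of $e(\sigma)$, $\sigma\in2^{<\omega}$. So $T$ is not thin.

By $\CH$ we can code countable ordinals by blocks of length $\omega$, and so assume that $e$ is defined on $\omega_1^{<\omega_1}$. Let $U$ be the tree of initial segments of the nodes $e(t)$, $t\in K$. Since $e(t)$ is at least as long as $t$, each node of $U$ of length $\alpha$ is an initial segment of some $e(t)$ with $t\in K$ of length at most $\alpha$. So $U$ is thin. Let $y\in[U]$ and $\alpha<\omega_1$. Take $\beta$ greater than the length of $e(t)$ for all $t\in K$ of length at most $\alpha$. Then $y\res\beta\subseteq e(t')$ for some $t'\in K$ of length greater than $\alpha$, and so $e(t'\res\alpha)\subseteq y$. Thus on each level of $K$ exactly one node $t$ has $e(t)\subseteq y$. These nodes form a branch of $K$, and therefore $|[U]|=|[K]|$.
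\end{proof}

Call a model \emph{collapsed} if it is a generic extension by the L\'evy collapse $\mathrm{Col}(\omega_1,{<}\theta)$ of an inaccessible cardinal $\theta$. Such a model satisfies $\CH+2^{\omega_1}=\omega_2$. The next lemma is the argument of Silver and Kunen.

\begin{lemma}\label{collapsed}
If $M$ is collapsed and $c$ is $\CC$-generic over $M$, then in $M[c]$ every sparse tree has at most $\omega_1$ branches.
\end{lemma}

\begin{proof}
Write $M=V[H]$. By the $\theta$-c.c., a given sparse tree $T$ lies in $N=V[H\res\alpha][c]$ for some $\alpha<\theta$. The model $M[c]$ is a countably closed extension of $N$, so $[T]\subseteq N$ by Lemma~\ref{copy}. Finally, $(2^{\omega_1})^N<\theta=\omega_2^{M[c]}$.
\end{proof}

Call a model $M$ of $\CH+2^{\omega_1}=\omega_2$ \emph{prepared} if in every $\CC$-generic extension of $M$, every weak Kurepa tree has a Kurepa subtree.

\begin{lemma}\label{prepared}
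Let $V\models\CH+2^{\omega_1}=\omega_2$. There is a countably closed $\omega_2$-c.c.\ poset $\LL$ of size $\omega_2$ whose generic extensions are prepared.
\end{lemma}

\begin{proof}
Define a poset $\QQ$ as follows. A condition is a pair $(\varphi,E)$. Here $\varphi$ is a countable set of triples $(t,\beta,Z)$ with $t\in\CC$, $\beta<\omega_1$ and $Z$ a countable set of nodes of length $\beta$, and $E$ is a countable set of nice $\CC$-names for functions from $\omega_1$ to $\omega_1$. Let $(\varphi',E')\le(\varphi,E)$ iff $\varphi'\supseteq\varphi$, $E'\supseteq E$, and
\[t\forces_{\CC}\dot f\res\beta\in Z\quad\text{for all }(t,\beta,Z)\in\varphi'\setminus\varphi\text{ and }\dot f\in E.\]
The union of a decreasing $\omega$-sequence is a lower bound for it, and the union of two conditions with the same $\varphi$ extends both.

Let $\LL$ be the countable support iteration of $\QQ$ of length $\omega_2$, with intermediate models $V_\alpha$. It is countably closed, and it is $\omega_2$-c.c.\ by the argument of [B, \S4], which runs as follows here. Given a condition, build a decreasing $\omega$-sequence below it which decides the $\varphi$-part of each of its coordinates infinitely often, and take the coordinatewise union. This shows that densely many conditions have all their $\varphi$-parts in $V$. Among $\omega_2$ such conditions, $\CH$ and the $\Delta$-system lemma give two with the same $\varphi$-parts on their common support, and these are compatible. The usual count of names shows that $\LL$ has a dense subset of size $\omega_2$ and preserves $2^{\omega_1}=\omega_2$.

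Let $M=V_{\omega_2}$, let $c$ be $\CC$-generic over $M$, and let $T$ be a weak Kurepa tree in $M[c]$. Then $T\in V_\alpha[c]$ for some $\alpha<\omega_2$, and $M[c]$ is a countably closed extension of $V_\alpha[c]$. By Lemma~\ref{copy}, whether or not $T$ is sparse in $V_\alpha[c]$, it has $\omega_2$ branches there.

Let $H$ be the $\QQ$-generic filter added at stage $\alpha$, and let $\Phi$ be the union of its $\varphi$-parts. The filter $H\times c$ is generic over $V_\alpha$. Given $(\varphi,E)$, $t$ and $\beta$, we can extend $t$ to some $t'$ deciding $\dot f\res\beta$ for all $\dot f\in E$, and add to $\varphi$ a triple $(t',\beta,Z)$ where $Z$ contains the decided values. So for each $\beta$ we can choose $(t_\beta,\beta,Z_\beta)\in\Phi$ with $t_\beta\subseteq c$.

If $f\in V_\alpha[c]$ is a branch of $T$, then a name for $f$ belongs to $E$ for some $(\varphi,E)\in H$. As $\varphi$ is countable, $f\res\beta\in Z_\beta$ for all large enough $\beta$. For $\omega_2$ of the branches this holds from the same point on. Their initial segments form a Kurepa subtree of $T$.
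\end{proof}

\section{Generic Trees with Generic Subtrees}

We add a family of trees, each with its own generic branches. Inside each tree we also add many generic thin subtrees, inside these further ones, and so on. The subtrees have two uses. They give the generic trees the required spectra, and in \S5 they will pass those spectra on to every other tree.

In \S4 and \S5, $M$ is a model of $\CH+2^{\omega_1}=\omega_2$ in which $\lambda^{\omega_1}=\lambda\ge\omega_2$. We work in $M$ until a generic filter is introduced.

A \emph{kind} is a triple $k=(\kappa,X,\varepsilon)$ such that $\kappa\in[\omega_2,\lambda]$ is a cardinal, $X$ is a set of cardinals in $[\omega_2,\kappa]$, $\varepsilon\in\{\thin,\wide\}$, and $\kappa\in X$ if $\varepsilon=\thin$. A \emph{scheme} is a set of at most $\lambda$ kinds with the following property: if it contains $k=(\kappa,X,\varepsilon)$ and $\mu\in X$, then it contains a kind $(\mu,Y,\thin)$ with $Y\subseteq X$. Fix a scheme, and fix one such kind $k[\mu]$ for each $k$ and $\mu$.

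We build a set $\Lambda$ of \emph{indices} and \emph{atoms} in $\omega$ generations, starting from a single index $*$.
\begin{itemize}
\item The children of $*$ are $\lambda$ atoms and one index of each kind in the scheme.
\item The children of an index $s$ of kind $k=(\kappa,X,\varepsilon)$ are $\kappa$ atoms and, for each $\mu\in X$, $\omega_2$ indices of kind $k[\mu]$. We write $\kappa_s=\kappa$ and $X_s=X$, and call $s$ thin or wide according to $\varepsilon$.
\item Atoms have no children.
\end{itemize}
The index $*$ is neither thin nor wide, and we put $\kappa_*=\lambda$. Write $u\preceq s$ if $u$ is $s$ or a descendant of $s$, and let $A(s)$ be the set of atoms $a\preceq s$. Then $|\Lambda|=\lambda$ and $|A(s)|=\kappa_s$. Every wide index is a child of $*$. If $s\ne*$ and $u\preceq s$ is a thin index, then $\kappa_u\in X_s$.

A set $I\subseteq\Lambda$ is \emph{closed} if it contains $*$ and the parent of each of its other elements. For $u\notin I$, let $\pi_I(u)$ be the nearest ancestor of $u$ in $I$.

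A condition of $\PP$ is a triple $p=(\alpha_p,d_p,\langle T^p_u:u\in d_p\rangle)$, where $\alpha_p<\omega_1$, $d_p$ is countable and closed, and the $T^p_u$ are subtrees of $2^{\le\alpha_p}$ as follows. We call $\alpha_p$ the \emph{height} of $p$, and the nodes of length $\alpha_p$ \emph{top nodes}.
\begin{enumerate}
\item $T^p_*=2^{\le\alpha_p}$, and $T^p_u\subseteq T^p_s$ whenever $u$ is a child of $s$.
\item For an atom $a$, $T^p_a$ is the set of initial segments of one top node $p(a)$.
\item For thin $s$, $T^p_s$ is countable and each of its nodes extends to a top node of $T^p_s$.
\item For wide $s$, $T^p_s$ is obtained from $2^{\le\alpha_p}$ by deleting countably many nodes of nonzero limit length, together with their extensions.
\end{enumerate}
Let $q\le p$ iff $\alpha_q\ge\alpha_p$, $d_q\supseteq d_p$, and $T^q_u\cap2^{\le\alpha_p}=T^p_u$ for all $u\in d_p$.

In a wide $T^p_s$, too, every node $t$ extends to a top node. Let $\beta$ be the length of $t$. If $\alpha_p<\beta+\omega$, any extension will do. Otherwise take $2^\omega$ extensions of length $\alpha_p$ which differ pairwise below $\beta+\omega$. Each of the countably many deleted nodes removes at most one of them.

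For closed $I$, let $\PP_I=\{p\in\PP:d_p\subseteq I\}$, and let $p\res I$ be $p$ with $d_p$ cut down to $d_p\cap I$. We call $p$ \emph{full over $I$} if, for each thin $s\in d_p\setminus I$, every top node of $T^p_s$ is $p(a)$ for some $a\in d_p\cap A(s)$. By adding atoms we can make any $p$ full over $I$ without changing $p\res I$. \emph{Full} means full over $\{*\}$.

\begin{lemma}\label{extension}
Let $I$ be closed, $p\in\PP$, $q\in\PP_I$ and $q\le p\res I$. For each atom or thin index $u\in d_p\setminus I$ and each top node $t$ of $T^p_u$, choose a top node $e(u,t)\supseteq t$ of $T^q_{\pi_I(u)}$. Then there is $r\le p$ with $r\res I=q$ such that, for each such $u$, the top nodes of $T^r_u$ are the nodes $e(u',t)$ with $u'\preceq u$.
\end{lemma}

\begin{proof}
Put $\alpha_r=\alpha_q$ and $d_r=d_p\cup d_q$. For $u$ as above, let $T^r_u$ consist of the initial segments of the listed nodes. For wide $s\in d_p\setminus I$, delete the same nodes as $p$ does. If $u'\preceq u\notin I$, then $\pi_I(u')=\pi_I(u)$ and $T^p_{u'}\subseteq T^p_u$. Hence clause (1) holds, and $T^r_u\cap2^{\le\alpha_p}=T^p_u$.
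\end{proof}

A choice of $e$ is always possible. So $\PP_I$ is a complete suborder of $\PP$, and $p\res I$ is a reduction of $p$ to $\PP_I$.

\begin{lemma}\label{ccc}
$\PP$ and all $\PP_I$ are countably closed and $\omega_2$-c.c., and $|\PP|=\lambda$.
\end{lemma}

\begin{proof}
Two conditions of the same height which agree on their common domain are compatible. The chain condition follows by $\CH$ and the $\Delta$-system lemma. Also $|\PP|=\lambda^\omega=\lambda$.

Let $\langle p_n\rangle$ be decreasing, with $\alpha=\sup_n\alpha_{p_n}$ and $d=\bigcup_nd_{p_n}$. If the heights are eventually constant, take the union. Otherwise, for each atom or thin index $u\in d$ and each $t\in\bigcup_nT^{p_n}_u$, choose a sequence of length $\alpha$ extending $t$ whose proper initial segments lie in $\bigcup_nT^{p_n}_u$. Let $T^p_u$ consist of the initial segments of the sequences chosen for all $u'\preceq u$. For wide $s$, delete just the nodes deleted by the $p_n$. This defines a lower bound $p$ of height $\alpha$ with domain $d$.
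\end{proof}

If all the $p_n$ are full, the sequences in this proof can be chosen among the $\bigcup_np_n(a)$. The lower bound is then full as well.

Let $G$ be $\PP$-generic over $M$. Then $M[G]$ has the same cofinalities and the same countable sequences of ordinals as $M$. Put
\[x_a=\bigcup_{p\in G}p(a),\qquad T_s=\bigcup_{p\in G}T^p_s,\qquad G_I=G\cap\PP_I,\qquad M_I=M[G_I].\]
Call $I\in M$ \emph{small} if it is closed, has size at most $\omega_1$, and contains an atom which is a child of $*$. For small $I$, the poset $\PP_I$ is countably closed and atomless and has size $\omega_1$, so it is forcing equivalent to $\CC$. Thus $M_I$ is a $\CC$-generic extension of $M$, and $2^{\omega_1}=\omega_2$ holds in it. By the chain condition, every tree in $M[G]$ belongs to $M_I$ for some small $I$.

\begin{lemma}\label{objects}
The following hold in $M[G]$.
\begin{enumerate}
\item The $x_a$ are distinct elements of $2^{\omega_1}$, and $2^{\omega_1}$ has cardinality $\lambda$.
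\item If $s$ is an index and $t\in T_s$, then $t\subseteq x_a$ for $\kappa_s$ atoms $a$ which are children of $s$. If $s$ has kind $k$ and $\mu\in X_s$, then $t\in T_{s'}$ for $\omega_2$ children $s'$ of $s$ of kind $k[\mu]$.
\item If $s\ne*$, then $[T_s]=\{x_a:a\in A(s)\}$. If $s$ is thin, then so is $T_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A new child of $s\in d_p$ can be added to $p$ so that its tree contains any given node of $T^p_s$. The height of $p$ can be raised by extending the top nodes of atoms and thin indices by zeros, and deleting no further nodes from the wide trees. We can also raise it by one, giving both successors to every top node of every thin tree, and send two given atoms different ways. Now (1) follows by density and a count of nice names. For (2), split the relevant set of children in $M$ into $\kappa_s$, respectively $\omega_2$, uncountable pieces. By density each piece contains a suitable child.

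In (3) we need only show that $T_s$ has no further branches. Suppose $p_0$ forces that $\dot b$ is a branch of $T_s$ different from every $x_a$, $a\in A(s)$. We may assume that $p_0$ is full and $s\in d_{p_0}$. Choose full conditions $p_0\ge p_1\ge\cdots$ of strictly increasing height such that $p_{n+1}$ decides $\dot b\res\alpha_{p_n}$ and forces that $\dot b$ differs from $x_a$ below $\alpha_{p_{n+1}}$ for all $a\in d_{p_n}\cap A(s)$. Let $y$ be the union of the decided values, and let $p$ be the full lower bound described above. Then $y$ has length $\alpha_p$, and $y\ne p(a)$ for all $a\in d_p\cap A(s)$.

If $s$ is thin, then $y\notin T^p_s$. If $s$ is wide, delete $y$ from $T^p_s$. The result is still a lower bound, because $y$ is not in the tree of any proper descendant of $s$. In both cases a condition forces $y\subseteq\dot b$ and $y\notin T_s$, a contradiction.
\end{proof}

For small $I$ and a countable set $B$ of atoms outside $I$, let $x_B=\langle x_a:a\in B\rangle$, and let $\Pi_B\in M_I$ be the full product $\prod_{a\in B}T_{\pi_I(a)}$, ordered coordinatewise.

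\begin{lemma}\label{generic}
Let $I$ be small.
\begin{enumerate}
\item For every countable set $B$ of atoms outside $I$, $x_B$ is $\Pi_B$-generic over $M_I$.
\item Let $s'\notin I$ be a thin child of $s\in I$, let $n\in\{1,2\}$, and let $D\in M_I$ be dense and open in $(T_s)^n$. For every $\beta<\omega_1$ there is $\gamma\ge\beta$ such that $D$ contains every $n$-tuple from the $\gamma$-th level of $T_{s'}$ whose restrictions to $\beta$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dot D$ be a $\PP_I$-name for a dense open subset of $\Pi_B$, and let $p\in\PP$ with $B\subseteq d_p$. There are $q\le p\res I$ in $\PP_I$ and nodes $t_a\supseteq p(a)$ such that $q\forces\langle t_a:a\in B\rangle\in\dot D$. After extending $q$ and the $t_a$, we may assume that $t_a$ is a top node of $T^q_{\pi_I(a)}$. Lemma~\ref{extension} gives $r\le p$ with $r\res I=q$ and $r(a)=t_a$ for all $a\in B$.

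(2) Let $\dot D$ be a $\PP_I$-name for a dense open subset of $(T_s)^n$, and let $p\in\PP$. We may assume that $s'\in d_p$, that $\alpha_p\ge\beta$, and that each top node $t$ of $T^p_{s'}$ is $p(c_t)$ for some atom $c_t\preceq s'$. By (1) there is $p'\le p$ which forces $\langle p'(c_{t_1}),\dots,p'(c_{t_n})\rangle\in\dot D$ for all distinct $t_1,\dots,t_n$. Already $q=p'\res I$ forces this. Apply Lemma~\ref{extension} to $p$ and $q$, with $e(u,t)=p'(c_t)$ for all $u\preceq s'$. The top nodes of the resulting $T^r_{s'}$ are exactly the $p'(c_t)$. So $r$ forces that $\gamma=\alpha_r$ is as required.
\end{proof}

\section{Every Branch Has a Support}

We now show that each branch of a sparse tree depends on a unique least set of atoms. Exchanging these atoms for others will count the branches. Letting one of them run through a generic subtree will produce a Kurepa subtree of a known size.

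Fix a small $I$ and a tree $T\in M_I$ which is sparse in $M[G]$. A \emph{support} of a branch $b\in[T]$ is a countable set $B$ of atoms outside $I$ such that $b\in M_I[x_B]$. The intersection of two supports $B,B'$ is again a support. Indeed, by Lemma~\ref{generic}(1), $x_{B\setminus B'}$ and $x_{B'\setminus B}$ are mutually generic over $M_I[x_{B\cap B'}]$.

\begin{lemma}\label{countable}
Every branch of $T$ in $M[G]$ has a support.
\end{lemma}

\begin{proof}
Let $\dot T$ be a $\PP_I$-name for $T$, and suppose $p\in G$ forces that $\dot b$ is a branch of $\dot T$ without a support. We shall contradict sparseness by applying Lemma~\ref{copy}(1) in $M[G]$. The quotient of $\PP$ by $G_I$ need not be countably closed. We repair this by letting every atom in a condition promise to follow one of the branches $x_c$, which are already available in $M[G]$.

Let $R$ be the set of pairs $(r,h)$ such that
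\begin{itemize}
\item $r\le p$ is full over $I$, and $r\res I\in G_I$;
\item $h$ is an injection from the atoms of $d_r\setminus I$ into the atoms outside $I$;
\item $\pi_I(h(a))=\pi_I(a)$ and $r(a)\subseteq x_{h(a)}$ for all $a\in\dom h$.
\end{itemize}
Put $(r',h')\le(r,h)$ iff $r'\le r$ and $h'\supseteq h$. A suitable $r\in G$ with the identity map shows that $R\ne\emptyset$. Let $c(r,h)=\{v:r\forces v\subseteq\dot b\}$. This is a chain, and it is contained in $T$ because $r\res I\in G_I$.

\begin{claim}
$R$ is countably closed.
\end{claim}

Let $\langle(r_n,h_n)\rangle$ be decreasing, and put $\alpha=\sup_n\alpha_{r_n}$, $d=\bigcup_nd_{r_n}$ and $h=\bigcup_nh_n$. Define $r$ with height $\alpha$ and domain $d$ as follows. On $d\cap I$, cut the generic objects off at $\alpha$. For atoms $a\in d\setminus I$, put $r(a)=x_{h(a)}\res\alpha$. For thin $s\in d\setminus I$, let $T^r_s$ consist of the initial segments of the $r(a)$ with $a\in d\cap A(s)$. For wide $s\in d\setminus I$, delete just the nodes deleted by the $r_n$.

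We have $r(a)\in T_{\pi_I(a)}$, since $x_{h(a)}$ is a branch of that tree. Also $r(a)$ extends $r_n(a)$ for all large $n$, so it avoids the nodes deleted from the tree of a wide ancestor outside $I$. Hence $r$ is a condition. It extends each $r_n$ because the $r_n$ are full over $I$. Finally, $r\res I$ is extended by a member of $G_I$, so it belongs to $G_I$. Thus $(r,h)$ is a lower bound, and the claim is proved.

\begin{claim}
Every $(r,h)\in R$ has two extensions in $R$ which force incomparable nodes into $\dot b$.
\end{claim}

Let $B=\dom h$. Let $D$ be the set of $\bar t\in\Pi_B$ for which there are $r^0,r^1\le r$ that force incomparable nodes into $\dot b$ and satisfy
\[r^i\res I\in G_I\quad\text{and}\quad r^i(a)\subseteq t_a\text{ for all }a\in B\qquad(i=0,1).\]
Then $D\in M_I$. We show that $D$ is dense below $\langle r(a):a\in B\rangle$.

Given $\bar t$ below this condition, Lemma~\ref{extension} yields $r'\le r$ with $r'\res I\in G_I$ and $r'(a)\supseteq t_a$ for $a\in B$. Force over $M_I$ with the quotient to obtain a $\PP$-generic filter $G'$ over $M$ such that $r'\in G'$ and $G'\cap\PP_I=G_I$. Let $\bar y$ be the value of $x_B$ under $G'$. The set
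\[Q=\{q\le r:q\res I\in G_I\text{ and }q(a)\subseteq y_a\text{ for all }a\in B\}\]
belongs to $M_I[\bar y]$ and contains every member of $G'$ below $r$. Suppose that the nodes forced into $\dot b$ by members of $Q$ were pairwise comparable. Their union would then be $\dot b^{G'}$, so $B$ would be a support of $\dot b^{G'}$, contrary to the choice of $p$. Hence two members of $Q$ force incomparable nodes into $\dot b$. A long enough restriction of $\bar y$ therefore belongs to $D$ and extends $\bar t$.

By Lemma~\ref{generic}(1), $\langle x_{h(a)}:a\in B\rangle$ is $\Pi_B$-generic over $M_I$, so it meets $D$. We obtain $r^0,r^1$ as above with $r^i(a)\subseteq x_{h(a)}$ for all $a\in B$. Make $r^i$ full over $I$ by adding atoms, and extend $h$ to the new atoms by Lemma~\ref{objects}(2). This proves the claim.

By the two claims and Lemma~\ref{copy}(1), $T$ is not sparse, a contradiction.
\end{proof}

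\begin{lemma}\label{least}
Every branch $b$ of $T$ has a least support $\supp_I(b)$, and $\pi_I(a)\ne*$ for all $a\in\supp_I(b)$.
\end{lemma}

\begin{proof}
Let $B$ be a support, and let $B_0$ be the set of $a\in B$ such that $B\setminus\{a\}$ is not a support. Since supports are closed under finite intersections, every support contains $B_0$. Put $C=B\setminus B_0$ and $N=M_I[x_{B_0}]$. For the same reason, $b\in N[x_{C\setminus u}]$ for every finite $u\subseteq C$. We must show that $b\in N$.

Suppose not. For each finite $u\subseteq C$ choose a $\Pi_{C\setminus u}$-name $\dot f_u\in N$ for $b$, and put $\dot f=\dot f_\emptyset$. This countable sequence of names belongs to $N$. Choose $\bar t\in\Pi_C$ which forces over $N$ that $\dot f$ is a branch of $T$ outside $N$ and that $\dot f=\dot f_u$ for all $u$. Let $R$ be the set of extensions of $\bar t$. Put $\bar r'\le^*\bar r$ iff $r'_a\supseteq r_a$ for all but finitely many $a\in C$, and let $c(\bar r)=\{v:\bar r\forces v\subseteq\dot f\}$.

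Suppose that $\bar r'\le^*\bar r$, with exceptional set $u$, and that $v\in c(\bar r)$. Then $\bar r\res(C\setminus u)$ forces $v\subseteq\dot f_u$, and so $v\in c(\bar r')$. Next let $\langle\bar r^n\rangle$ be $\le^*$-decreasing. Choose increasing finite sets $u_n$ with union $C$ such that $r^n_a\supseteq r^m_a$ whenever $m\le n$ and $a\notin u_n$. A lower bound is given by $r_a=r^n_a$ for $a\in u_{n+1}\setminus u_n$ and $r_a=t_a$ for $a\in u_0$. Finally, every member of $R$ has extensions forcing incomparable nodes into $\dot f$, because $\dot f$ is forced to be new. By Lemma~\ref{copy}(1), $T$ is not sparse, a contradiction.

If $a\in B_0$ and $\pi_I(a)=*$, then $x_a$ is $\CC$-generic over $M_I[x_{B_0\setminus\{a\}}]$ and adds the branch $b$ to the sparse tree $T$. This again contradicts Lemma~\ref{copy}(1).
\end{proof}

Let $b\in[T]$ and $B=\supp_I(b)$. Fix a $\Pi_B$-name $\dot f\in M_I$ for $b$. Fix also a condition $\bar t\in\Pi_B$, with $t_a\subseteq x_a$ for all $a$, which forces that $\dot f$ is a branch of $T$ lying in none of the extensions obtained by omitting one coordinate. A \emph{substitution} for $b$ is an injection $h$ from $B$ into the atoms outside $I$ such that $\pi_I(h(a))=\pi_I(a)$ and $t_a\subseteq x_{h(a)}$ for all $a\in B$. By Lemma~\ref{generic}(1), we can evaluate $\dot f$ at $\langle x_{h(a)}:a\in B\rangle$ and obtain a branch $b_h$ of $T$. Its least support is the range of $h$. In particular,
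\begin{equation}\label{distinct}
\text{substitutions with different ranges give different branches.}
\end{equation}

\begin{lemma}\label{thin}
If $T$ is thin and $b\in[T]$, then $\supp_I(b)$ is finite, and $\pi_I(a)$ is thin for every $a\in\supp_I(b)$.
\end{lemma}

\begin{proof}
Suppose first that $B=\supp_I(b)=\{a_n:n<\omega\}$ is infinite. We choose increasing countable ordinals $\gamma_n$, greater than the lengths of all the $t_a$, and distinct atoms $c_n\notin I\cup B$ such that
\[\pi_I(c_n)=\pi_I(a_n)\quad\text{and}\quad x_{c_n}\res\gamma_n=x_{a_n}\res\gamma_n.\]
For $z\in2^{\le\omega}$, let $h_z$ be the substitution which sends $a_n$ to $c_n$ if $z(n)=1$, and fixes $a_n$ otherwise. Suppose $c_m$ has been chosen for $m<n$. By \eqref{distinct}, the branches $b_{h_\sigma}$, $\sigma\in2^n$, are distinct, so they have pairwise incomparable initial segments $v_\sigma$. Choose $\gamma_n$ so large that, for every $\sigma\in2^n$,
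\[\langle x_{h_\sigma(a)}\res\gamma_n:a\in B\rangle\forces v_\sigma\subseteq\dot f.\]
Then choose $c_n$ by Lemma~\ref{objects}(2).

If $z\in2^\omega$ and $\sigma=z\res n$, then $x_{h_z(a)}\res\gamma_n=x_{h_\sigma(a)}\res\gamma_n$ for all $a\in B$. So $v_\sigma\subseteq b_{h_z}$. Hence the $2^\omega$ branches $b_{h_z}$ differ below a single countable ordinal, and $T$ is not thin.

Suppose next that $a\in B$ and $s=\pi_I(a)$ is wide. In $N=M_I[x_{B\setminus\{a\}}]$ there are a $T_s$-name $\dot g$ and a node $t_\emptyset\in T_s$ forcing that $\dot g$ is a new branch of $T$. For $\sigma\in2^{<\omega}$, choose extensions $t_{\sigma0},t_{\sigma1}\in T_s$ of $t_\sigma$ which force incomparable nodes into $\dot g$. Let $\delta<\omega_1$ bound the lengths of all the nodes involved. The nodes $t_z=\bigcup_nt_{z\res n}$, $z\in2^\omega$, are distinct and have length at most $\delta$, and their proper initial segments lie in $T_s$. Since $T_s\cap2^{\le\delta}$ is obtained by deleting countably many nodes and their extensions, all but countably many $t_z$ belong to $T_s$. Extending these to decide $\dot g\res\delta$, we obtain uncountably many nodes on the $\delta$-th level of $T$. Again $T$ is not thin.
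\end{proof}

\begin{lemma}\label{subtree}
If $b\in[T]$, $a\in\supp_I(b)$ and $s=\pi_I(a)$, then $X_s\subseteq\spec(T)$.
\end{lemma}

\begin{proof}
Let $\mu\in X_s$, $B=\supp_I(b)$ and $N=M_I[x_{B\setminus\{a\}}]$. In $N$ there are a $T_s$-name $\dot g$ and a node $t\in T_s$ forcing that $\dot g$ is a new branch of $T$. Take a small $J\supseteq I\cup B$, so that $N\subseteq M_J$. By Lemma~\ref{objects}(2), $s$ has a thin child $s'\notin J$ with $\kappa_{s'}=\mu$ and $t\in T_{s'}$, and the set $A=\{c\in A(s'):t\subseteq x_c\}$ has size $\mu$. For $c\in A$ we have $\pi_J(c)=s$. So $x_c$ is $T_s$-generic over $N$, and it evaluates $\dot g$ to a branch $b_c$ of $T$. Let $U$ be the tree of initial segments of the $b_c$, $c\in A$.

We apply Lemma~\ref{generic}(2), with $J$ in place of $I$, to two sorts of dense open sets. First, for $\beta<\omega_1$, take the set of nodes of $T_s$ which are incomparable with $t$, or extend $t$ and decide $\dot g\res\beta$. This gives:
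\begin{enumerate}
\item[(i)] for every $\beta$ there is $\gamma\ge\beta$ such that, for $c,c'\in A$, $x_c\res\gamma=x_{c'}\res\gamma$ implies $b_c\res\beta=b_{c'}\res\beta$.
\end{enumerate}
Second, take the set of pairs in which one node is incomparable with $t$, or both nodes extend $t$ and force incomparable nodes into $\dot g$. It is dense because $\dot g$ is forced to be new. As the levels of $T_{s'}$ are countable, this gives:
\begin{enumerate}
\item[(ii)] for every $\beta$ there is $\beta^*\ge\beta$ such that, for $c,c'\in A$, $b_c\res\beta^*=b_{c'}\res\beta^*$ implies $x_c\res\beta=x_{c'}\res\beta$.
\end{enumerate}
We may take $\beta^*$ to be increasing in $\beta$. By (i), $U$ is thin, and by (ii) the $b_c$ are distinct.

It remains to show that $U$ has no other branches. Let $y\in[U]$, and for each $\beta$ choose $c_\beta\in A$ with $b_{c_\beta}\res\beta^*=y\res\beta^*$. By (ii), the nodes $x_{c_\beta}\res\beta$ form a branch of $T_{s'}$ through $t$. By Lemma~\ref{objects}(3), this branch is $x_c$ for some $c\in A$. Given $\beta$, take $\gamma$ as in (i). Then $b_c\res\beta=b_{c_\gamma}\res\beta=y\res\beta$. So $y=b_c$, and $U$ is a Kurepa subtree of $T$ with exactly $\mu$ branches.
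\end{proof}

We collect the results of this section. Put
\[\Sigma_I(T)=\{\pi_I(a):b\in[T],\ a\in\supp_I(b)\},\qquad X_I(T)=\bigcup\{X_s:s\in\Sigma_I(T)\}.\]
Thus $\Sigma_I(T)$ is a set of at most $\omega_1$ indices other than $*$.

\begin{lemma}\label{structure}
Let $I$ be small and let $T\in M_I$ be a sparse weak Kurepa tree of $M[G]$. Write $\Sigma=\Sigma_I(T)$ and $X=X_I(T)$. The following hold in $M[G]$.
\begin{enumerate}
\item If $\Sigma=\emptyset$, then $|[T]|=\omega_2$ and $M$ is not collapsed. If in addition $M$ is prepared, then $\spec(T)=\{\omega_2\}$.
\item If $\Sigma\ne\emptyset$, then $|[T]|$ is the supremum of the cardinals
\[\nu(b)=\prod_{a\in\supp_I(b)}\kappa_{\pi_I(a)},\qquad b\in[T]\setminus M_I,\]
and these take at most $\omega_1$ values. If $T$ is also thin, then every $s\in\Sigma$ is thin and $|[T]|=\sup_{s\in\Sigma}\kappa_s$.
\item $X\subseteq\spec(T)\subseteq\cl(X)\cup\{\omega_2\}$. If $M$ is collapsed, then $\spec(T)\subseteq\cl(X)$.
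\end{enumerate}
Moreover, every index $s\ne*$ satisfies $|[T_s]|=\kappa_s$ and $X_s\subseteq\spec(T_s)\subseteq\cl(X_s)$.
\end{lemma}

\begin{proof}
(1) Here $[T]\subseteq M_I$, and $M_I$ is a $\CC$-generic extension of $M$. Apply Lemma~\ref{collapsed} and the definition of a prepared model.

(2) Let $b\in[T]\setminus M_I$ and $B=\supp_I(b)$. By Lemma~\ref{objects}(2) we can choose pairwise disjoint sets $S_a$, $a\in B$, where $S_a$ consists of $\kappa_{\pi_I(a)}$ atoms $c\notin I$ with $\pi_I(c)=\pi_I(a)$ and $t_a\subseteq x_c$. The choice functions for these sets are substitutions with different ranges. So $|[T]|\ge\nu(b)$ by \eqref{distinct}.

For the upper bound, call the function $s\mapsto|\{a\in B:\pi_I(a)=s\}|$ the \emph{pattern} of $B$. It determines $\nu(b)$, and by $\CH$ there are only $\omega_1$ patterns. At most $\nu(b)$ countable sets of atoms have the same pattern as $B$. Each such set $B'$ supports at most $\omega_2$ branches, since $M_I[x_{B'}]$ is contained in $M_J$ for a small $J$. Also at most $\omega_2$ branches lie in $M_I$. As $\nu(b)\ge\omega_2$, the formula follows. The statement on thin trees follows from it and Lemma~\ref{thin}.

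(3) The first inclusion is Lemma~\ref{subtree}. Let $U$ be a Kurepa subtree of $T$, and take a small $J\supseteq I$ with $U\in M_J$. If $\Sigma_J(U)=\emptyset$, then by (1), $|[U]|=\omega_2$ and $M$ is not collapsed. Otherwise, by (2), $|[U]|$ is the supremum of the $\kappa_u$ for $u\in\Sigma_J(U)$, and these $u$ are thin. Write $u=\pi_J(a)$ with $a\in\supp_J(b)$ and $b\in[U]$. The set $\supp_I(b)\setminus J$ is a support of $b$ over $J$, so $a\in\supp_I(b)$. Then $u\preceq\pi_I(a)\in\Sigma$, and hence $\kappa_u\in X$. So $|[U]|\in\cl(X)$.

For the last statement, Lemma~\ref{objects}(3), applied to $s$ and to its children, gives $|[T_s]|=\kappa_s$ and $X_s\subseteq\spec(T_s)$. Let $U$ be a Kurepa subtree of $T_s$, and take a small $J$ with $s\in J$ and $U\in M_J$. Every branch of $U$ is $x_a$ for some $a\in A(s)$. Its least support over $J$ is empty if $a\in J$. If $a\notin J$ it is $\{a\}$, since $x_a$ is then generic over $M_J$ for a tree which splits above every node. The second case occurs, because $|[U]|>\omega_1$. So $\Sigma_J(U)$ is a nonempty set of indices $u\preceq s$. By (2) these are thin, and $|[U]|\in\cl(X_s)$.
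\end{proof}

\section{Yes the Prescribed Trees, No Others}

It remains to choose the scheme. We use one thin kind for each prescribed spectrum and one wide kind for each member of $W$. A wide tree receives generic Kurepa subtrees exactly when its number of branches is to stay out of $\bF$.

\begin{theorem}\label{main}
Let $V\models\CH+2^{\omega_1}=\omega_2$, and let $(\lambda,\KK,W,F)$ be admissible in $V$. Assume that either
\begin{enumerate}
\item[(a)] $\{\omega_2\}\in\KK$, or
\item[(b)] $V$ is an extension by the L\'evy collapse $\mathrm{Col}(\omega_1,{<}\theta)$ of an inaccessible $\theta$.
\end{enumerate}
Then some countably closed $\omega_2$-c.c.\ poset forces
\[\CH,\qquad2^{\omega_1}=\lambda,\qquad\bK=\langle\KK\rangle,\qquad\bW=W,\qquad\bF=F,\]
where $\langle\KK\rangle$ is computed in the extension.
\end{theorem}

\begin{proof}
If (b) holds, let $M=V$. Otherwise let $M$ be an extension of $V$ by the poset $\LL$ of Lemma~\ref{prepared}. Thus $M$ is collapsed, or else $M$ is prepared and $\{\omega_2\}\in\KK$. Countably closed $\omega_2$-c.c.\ forcing changes neither $\cl(X)$ nor countable products of cardinals, and $\LL$ preserves $\lambda^{\omega_1}=\lambda$. So the quadruple is admissible in $M$, and (A2) and (A4) will continue to hold in $M[G]$.

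For $\mu\in W\setminus F$, use (A5) to choose $Y_\mu\in\KK$ with $\max Y_\mu\le\mu$. By (A1)--(A3), the following kinds form a scheme:
\begin{align*}
&(\max X,X,\thin)&&\text{for }X\in\KK,\\
&(\mu,\emptyset,\wide)&&\text{for }\mu\in F,\\
&(\mu,Y_\mu,\wide)&&\text{for }\mu\in W\setminus F.
\end{align*}
Note that $\kappa_s\in W$ for every index $s$, and that $X_s=\emptyset$ implies $\kappa_s\in F$. Let $G$ be generic over $M$ for the associated poset $\PP$, and work in $M[G]$. By Lemmas~\ref{ccc} and~\ref{objects}, $\CH$ holds and $2^{\omega_1}=\lambda$.

Apply the last statement of Lemma~\ref{structure} to the children of $*$. It gives $\KK\subseteq\bK$, $W\subseteq\bW$ and $F\subseteq\bF$. By Theorem~\ref{necessary}, also $\langle\KK\rangle\subseteq\bK$. For the reverse inclusions, let $T$ be a weak Kurepa tree, and take a small $I$ with $T\in M_I$.

\smallskip
\emph{Case 1: $T$ is not sparse.} By Lemma~\ref{copy}(2), $T$ is not a Kurepa tree and $|[T]|=\lambda\in W$. If $T$ is Kurepa-free, the same lemma shows that there are no Kurepa trees at all. Then $\KK=\emptyset$, so $F=W$ by (A5), and $|[T]|\in F$.

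\smallskip
\emph{Case 2: $T$ is sparse and $\Sigma_I(T)=\emptyset$.} By Lemma~\ref{structure}(1), $M$ is not collapsed. So $M$ is prepared, $\spec(T)=\{\omega_2\}\in\KK$, and $|[T]|=\omega_2\in W$. In particular, $T$ is not Kurepa-free.

\smallskip
\emph{Case 3: $T$ is sparse and $\Sigma_I(T)\ne\emptyset$.} By Lemma~\ref{structure}(2) and (A4), $|[T]|\in W$. If $T$ is Kurepa-free, then $X_I(T)=\emptyset$ by Lemma~\ref{structure}(3). So $\kappa_s\in F$ for all $s\in\Sigma_I(T)$, and (A4) gives $|[T]|\in F$.

If $T$ is a Kurepa tree, then $X=X_I(T)$ is a union of at most $\omega_1$ members of $\KK$. By Lemmas~\ref{closed} and~\ref{structure}(3), either $\spec(T)=\cl(X)$, or $M$ is not collapsed and $\spec(T)=\cl(X\cup\{\omega_2\})$. In the second case $\{\omega_2\}\in\KK$. Either way $\spec(T)\in\langle\KK\rangle$.
\end{proof}

\noindent\textbf{Remark.} The large cardinal in (b) cannot be avoided. Po\'or and Shelah [PS], following Solovay, prove that if $\omega_2$ is a successor cardinal in $L$, then some Kurepa tree has exactly $\omega_2$ branches. Such a tree has spectrum $\{\omega_2\}$. So $\{\omega_2\}\notin\bK$ implies that $\omega_2$ is inaccessible in $L$.

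\section{Old and New Results as Special Cases}

We first return to essential trees without large cardinals. There is always the spectrum $\{\omega_2\}$ in this setting, but above $\omega_2$ the one-element spectra are subject to no restriction.

\begin{theorem}\label{essential}
Assume $\CH$, $2^{\omega_1}=\omega_2$ and $\lambda^{\omega_1}=\lambda>\omega_2$. Let $E$ be any set of cardinals in $(\omega_2,\lambda]$. Let $F$ be a set of cardinals in $[\omega_2,\lambda]$ closed under $\cl$ and countable products. Then $\CH+2^{\omega_1}=\lambda$ and the following hold in a cofinality preserving extension.
\begin{enumerate}
\item For every cardinal $\kappa\in[\omega_2,\lambda]$, some Kurepa tree has exactly $\kappa$ branches.
\item For $\kappa>\omega_2$, there is a Kurepa tree all of whose Kurepa subtrees have exactly $\kappa$ branches iff $\kappa\in E$. In particular, there is an essential Kurepa tree iff $\lambda\in E$.
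\item There is a Kurepa-free tree with exactly $\kappa$ branches iff $\kappa\in F$. In particular, the numbers of branches of the essential Jech--Kunen trees form the set $F\setminus\{\lambda\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the set of all cardinals in $[\omega_2,\lambda]$, and let
\[\KK=\{\{\kappa\}:\kappa\in E\}\cup\{\{\omega_2,\kappa\}:\kappa\in W\}.\]
The quadruple $(\lambda,\KK,W,F)$ is admissible, and $\{\omega_2\}\in\KK$. Every one-element member of $\langle\KK\rangle$ belongs to $\KK$. Apply Theorem~\ref{main}(a).
\end{proof}

The choice $\lambda\in E$, $F=\emptyset$ gives the first main theorem of [JS3]. The choice $\lambda\notin E$, $F=\{\omega_2\}$ gives the second.

Next we prescribe the numbers of branches of Kurepa trees and of weak Kurepa trees together.

\begin{theorem}\label{joint}
Assume $\CH$, $2^{\omega_1}=\omega_2$ and $\lambda^{\omega_1}=\lambda\ge\omega_2$. Let $S\subseteq W$ be sets of cardinals in $[\omega_2,\lambda]$ such that $\cl(S)=S$, $\lambda\in W$, and $W$ is closed under $\cl$ and countable products. Suppose that $\omega_2\in S$ or that the ground model is collapsed. Then in a cofinality preserving extension, $\CH+2^{\omega_1}=\lambda$ holds, the Kurepa spectrum is $S$, and $\bW=W$.
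\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} with $\KK=\{\{\kappa\}:\kappa\in S\}$ and $F=W$.
\end{proof}

The part concerning $S$ alone is the theorem of [PS]. Over a collapsed model, take $S=\{\lambda\}$ and $W=\{\omega_2,\lambda\}$ with $\lambda>\omega_2$. Then there are both Kurepa trees and Jech--Kunen trees, and all of them are essential.

When $2^{\omega_1}<\omega_\omega$ we can say more. Let the \emph{type} of a weak Kurepa tree $T$ be the pair $(|[T]|,\spec(T))$. Call a set $\mathcal T$ of pairs \emph{$\lambda$-admissible} if the following hold.
\begin{enumerate}
\item[(T1)] Each member of $\mathcal T$ is a pair $(\kappa,X)$, where $\kappa\in[\omega_2,\lambda]$ is a cardinal and $X$ is a set of cardinals in $[\omega_2,\kappa]$. Some member has $\kappa=\lambda$.
\item[(T2)] If $(\kappa,X),(\kappa',X')\in\mathcal T$, then their \emph{join} $(\max(\kappa,\kappa'),X\cup X')$ is in $\mathcal T$.
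\item[(T3)] If $(\kappa,X)\in\mathcal T$ and $\mu\in X$, then $(\mu,Y)\in\mathcal T$ for some $Y$ with $\mu\in Y\subseteq X$.
\end{enumerate}

\begin{theorem}\label{types}
Let $\lambda=\omega_n$ with $2\le n<\omega$. Under $\CH+2^{\omega_1}=\lambda$, the set of types of weak Kurepa trees is $\lambda$-admissible. Conversely, assume $\CH+2^{\omega_1}=\omega_2$, and let $\mathcal T$ be $\lambda$-admissible. If $(\omega_2,\{\omega_2\})\in\mathcal T$ or the ground model is collapsed, then in a cofinality preserving extension $\CH+2^{\omega_1}=\lambda$ holds and $\mathcal T$ is the set of types of weak Kurepa trees.
\end{theorem}

\begin{proof}
For the first statement, use the tree $2^{<\omega_1}$, sums of two trees, and Kurepa subtrees.

For the converse, note that $\lambda^{\omega_1}=\lambda$. As before, pass to a model $M$ such that either $M$ is collapsed, or $M$ is prepared and $(\omega_2,\{\omega_2\})\in\mathcal T$. Use the scheme consisting of $(\kappa,X,\wide)$ for all $(\kappa,X)\in\mathcal T$, and of $(\kappa,X,\thin)$ for those with $\kappa\in X$. Below $\omega_\omega$ the operation $\cl$ is trivial, and by $\CH$ a countable product of uncountable cardinals $\le\lambda$ equals its largest factor. So by Lemma~\ref{structure} the trees $T_s$ realize all members of $\mathcal T$.

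By the same lemma, the type of a sparse weak Kurepa tree $T\in M_I$ is a join of pairs $(\kappa_s,X_s)$, $s\in\Sigma_I(T)$, and possibly of $(\omega_2,\{\omega_2\})$. The last pair is needed only if $M$ is not collapsed. So the type of $T$ is in $\mathcal T$. It follows that the Kurepa spectrum is $S=\bigcup\{X:(\kappa,X)\in\mathcal T\}$. By Lemma~\ref{copy}(2), a tree which is not sparse has type $(\lambda,S)$, and this is the join of all members of $\mathcal T$.
\end{proof}

Two questions are not settled here. The first is to extend Theorem~\ref{types} to $2^{\omega_1}>\omega_\omega$. The obstacle is that Lemma~\ref{structure}(3) does not decide which limit points of $X$ belong to the spectrum of a tree with uncountable levels. The second is to describe, for such a tree, the numbers of branches of all its subtrees, including those which are not thin.

\end{document}
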